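\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,algorithm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\prob}{\mathop{\mathbf{Pr}}}
\newcommand{\expe}{\mathop{\mathbf{E}}}
\newcommand{\cov}{\mathop{\mathbf{Cov}}}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{center}
{\Large\bf Optimal Complexity for Sorting with a $k$-Sorter}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A $k$-sorter is a device that returns the sorted order of any $k$ given
elements. Sorting $n$ elements takes at least $\lg n!/\lg k!$ applications
of it, and the upper bound of Beigel and Gill (1990) is four times this
value for large $k$. We close the gap. For every fixed $k$, a deterministic
algorithm sorts with $\lg n!/\lg k!+O(n)$ applications in the worst case,
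and the analogous bound holds when it starts from any partial order. For
every $k=n^{o(1)}$, the optimal number is $(1+o(1))\lg n!/\lg k!$. The main
building block resembles the first step of the two-element insertion of Iwama
and Teruyama, with $k$ elements in place of two. We show that this step can be made
almost perfectly balanced whenever the known partial order is wide, and
binary insertion takes over when it is narrow.
\end{abstract}

\section{Introduction}

In many sorting tasks one operation ranks more than two items: a race ranks
all its runners, and a special-purpose circuit sorts a small array at once.
The standard model for this is the {\em $k$-sorter}, which receives at most
$k$ elements and returns them in sorted order. Let $S_k(n)$ be the least
number of applications of a $k$-sorter with which a deterministic algorithm
can sort every input of $n$ elements. An application has at most $k!$
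outcomes and $n!$ orders must be told apart, so we have the
information-theoretic lower bound
\begin{equation}\label{eq:itlb}
S_k(n)\ \ge\ \frac{\lg n!}{\lg k!}.
\end{equation}
The same bound holds on average, and hence for randomized algorithms that
never err.

For $k=2$, binary insertion already comes within $O(n)$ of (\ref{eq:itlb}).
For $k\ge3$ even the leading term is a problem. If we insert one element by
sorting it together with $k-1$ pivots, only $k$ of the $k!$ outcomes can
occur. More generally, as soon as two of the $k$ elements are in a known
order, at least half of the outcomes are lost. This happens in most steps of
the natural versions of Insertion sort, Merge sort and multi-pivot Quick
sort. Atallah, Frederickson and Kosaraju~\cite{AFK88} obtained the right
order of magnitude. Beigel and Gill~\cite{BG90} showed that, to first order
in $n$ and $k$, the complexity lies between
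\[
\frac{n\lg n}{k\lg k}\qquad\text{and}\qquad\frac{4\,n\lg n}{k\lg k}.
\]
To our knowledge this gap has remained open for deterministic algorithms,
and the leading constant of $S_k(n)$ has not been given for any fixed
$k\ge3$.

\medskip
{\bf Our Contribution}~~ We give an algorithm, {\sc $(1,k)$Sort}, which shows
that for every fixed $k$
\[
S_k(n)=\frac{\lg n!}{\lg k!}+O(n).
\]
For instance, $S_3(n)=n\log_6 n+O(n)$, or about $0.387\,n\lg n$, whereas
ternary insertion uses about $0.631\,n\lg n$ applications. If the input is
known to respect a partial order, then $n!$ can be replaced by the number of
its linear extensions (Theorem~\ref{thm:fixed}). By combining this algorithm
with a multiway merge, we show that (\ref{eq:itlb}) is tight up to a factor
$1+o(1)$ for all $k=n^{o(1)}$. For $k=n^{\alpha}$ with $1/\alpha$ not an
integer it is not tight, and the answer is
$(1+o(1))\ceil{1/\alpha}n/k$ (Theorem~\ref{thm:all}).

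Our algorithm has a parallel in the two-element insertion of Iwama and
Teruyama~\cite{IT17}. It begins by comparing two new elements {\em with each
other}. Their positions have the same distribution, so this comparison is
exactly balanced, whatever the length of the sorted sequence. The relation is
kept, and the later comparisons are fitted to the skewed distribution that it
creates. Their sorting algorithm uses this procedure where it pays and binary
insertion elsewhere.

For $k=2$ this idea improves the linear term. For $k\ge 3$ balance is what gives
the leading term: $k$ elements whose positions are independent and
identically distributed take all $k!$ orders with equal probability. The
difficulty is that fresh elements are used up after $n/k$ applications, while
we need $\Theta(n\log n)$ balanced ones. We show that {\em every} partial
order on $N$ elements with width at least $N^{0.9}$ contains $k$ elements
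whose positions are almost independent and almost identically distributed.
Thus no adversary can exhaust the supply while the width is large. When the
width is small, a few binary insertions split the problem in two.

\medskip
{\bf Related Work}~~ For $k=2$, Iwama and Teruyama~\cite{IT17} obtained
$n\lg n-1.4106n+O(\log n)$ comparisons on average. Sergeev~\cite{Ser20} later
proved $S_2(n)=\lg n!+o(n)$ by inserting elements in groups. For $k=2$ and a
given partial order, the bound of Theorem~\ref{thm:fixed} is due to
Fredman~\cite{Fre76}. We claim nothing new for $k=2$. Recent work on
$k$-sorters~\cite{GLM24} studies algorithms with one or two rounds.

Kahn and Saks~\cite{KS84} conjectured that a partial order of large width has
a pair whose two orders are almost equally likely. Koml\'os~\cite{Kom90}
proved a special case by a pigeonhole principle for random variables, and
Aires and Kahn~\cite{AK25} proved much more, including the cases of linear
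width and of sublinear height. These are the closest precedents of our
Lemma~\ref{lem:step}. A qualitative $k$-element form of the result on
sublinear height would already give the leading term for fixed $k$. An $O(n)$
remainder needs more, namely a power saving in the width and an error that is
summable over all scales. Lemma~\ref{lem:step} provides both. Its proof
combines the FKG inequality, applied to partial orders as by
Shepp~\cite{She80}, with an exact formula for a sum of covariances. The other
borrowed tools are credited where they are used.

\medskip
{\bf Notations and Assumptions.}
All elements are distinct, $2\le k\le n$, and $\lg=\log_2$. The {\em
complexity} of an algorithm is its worst-case number of applications of the
$k$-sorter. Other computation is free, and a comparison counts as one
application. For a partially ordered set ({\em poset}) $P$, we write $e(P)$
for the number of its linear extensions. The {\em width} of $P$ is the size
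of a largest antichain. By Dilworth's theorem~\cite{Dil50}, a poset of width
$w$ can be partitioned into $w$ chains. The {\em probability} of an order of
some elements of $P$ is the fraction of linear extensions of $P$ that agree
with it. This is only a way of counting, as the input is arbitrary. We put
$\eps(N)=(\lg N)^{-3/2}$. In Section~\ref{sec:main}, $k$ is fixed and
asymptotic notation may depend on it.

\section{The Algorithm and Its Analysis}\label{sec:main}

\begin{algorithm}[ht]
\caption{{\sc $(1,k)$Sort}($P$)}
{\bf Input:} A poset $P$ of known relations on $N$ elements.\\
{\bf Output:} The elements in sorted order.\\
Step 1. If $N<N_0$, sort the elements by binary insertion and return.\\
Step 2. While the width of $P$ is at least $N^{0.9}$, replace $P$ by
{\sc $k$Step}$(P)$.\\
Step 3. Let $(P^-,m,P^+):=$ {\sc Split}$(P)$.\\
Step 4. Return {\sc $(1,k)$Sort}$(P^-)$, followed by $m$, followed by
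{\sc $(1,k)$Sort}$(P^+)$.
\end{algorithm}

\begin{algorithm}[ht]
\caption{{\sc $k$Step}($P$)}
{\bf Input:} A poset $P$.\\
{\bf Output:} A poset extending $P$.\\
Step 1. Choose $k$ elements so that the largest of the probabilities of their
$k!$ orders is as small as possible.\\
Step 2. Apply the $k$-sorter to them. Add the outcome to $P$ and return the
transitive closure.
\end{algorithm}

\begin{algorithm}[ht]
\caption{{\sc Split}($P$)}
{\bf Input:} A poset $P$ with $N$ elements and width $w$.\\
{\bf Output:} An element $m$, and the restrictions $P^-$ and $P^+$ of $P$ to
the elements that are smaller and larger than $m$ in the true order.\\
Step 1. Partition $P$ into $w$ chains. The {\em center} of a chain of $\ell$
elements is its $\ceil{\ell/2}$-th element. Sort the centers by binary
insertion.\\
Step 2. Let $m$ be the smallest center such that the chains with centers
$\le m$ contain at least $N/2$ elements in total.\\
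Step 3. Locate $m$ in each of the other chains by binary insertion.
\end{algorithm}

Algorithm~1 is the sorting algorithm, and Algorithms~2 and~3 are its two
complementary steps. The constant $N_0$ depends only on $k$ and is fixed
below. Notice that $P^-$ and $P^+$ inherit all relations of $P$ among their
elements. Nothing learned by {\sc $k$Step} has to be learned again.

The first lemma says that {\sc $k$Step} is almost perfectly balanced whenever
Algorithm~1 calls it.

\begin{lemma}\label{lem:step}
For every $k\ge 2$ there is $N_1$ such that the following holds. Every poset
with $N\ge N_1$ elements and width at least $N^{0.9}$ contains $k$ elements
each of whose $k!$ orders has probability at most
\[
\frac1{k!}+12k\,\eps(N).
\]
\end{lemma}

It is proved in Section~\ref{sec:lemma1}. The second lemma, proved in
Section~\ref{sec:lemma2}, says that {\sc Split} is cheap whenever Algorithm~1
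calls it.

\begin{lemma}\label{lem:split}
If $P$ has $N\ge2$ elements and width less than $N^{0.9}$, then {\sc Split}
makes at most $4N^{0.9}\lg N$ comparisons. Each of $P^-$ and $P^+$ has at
most $3N/4$ elements, and $e(P^-)\,e(P^+)\le e(P)$.
\end{lemma}

We now add up the costs for an input poset $P$ with $n$ elements. The {\em
size} of a recursive call is its number of elements. Let $c=18k\cdot k!$, and
choose $N_0\ge\max\{N_1,3\}$ so that $c\,\eps(N_0)\le1/2$.

The calls that stop at Step~1 work on disjoint sets, so together they cost at
most $n\ceil{\lg N_0}=O(n)$.

For Step~3, consider the calls whose size lies in $((4/3)^{i-1},(4/3)^i]$. By
Lemma~\ref{lem:split} none of them is a descendant of another, so they work
on disjoint sets. A call of size $N$ pays at most $4N^{-0.1}\lg N$ per
element. The total cost of Step~3 is therefore
\[
n\sum_{i\ge1}O\left(i\,(4/3)^{-i/10}\right)=O(n).
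\]

For Step~2, let $\Phi$ be the sum of $\lg e(Q)$ over the current posets $Q$
of all subproblems that have been created but not yet split or finished.
Initially $\Phi=\lg e(P)$. It is never negative, and Steps~1 and~3 do not
increase it. By Lemma~\ref{lem:step} and $\lg(1+x)\le1.5x$, a {\sc $k$Step}
in a call of size $N$ decreases $\Phi$ by at least
\begin{equation}\label{eq:drop}
\lg k!-c\,\eps(N)\ \ge\ \frac12,
\end{equation}
whatever its outcome is. In particular the loop terminates.

Say that a call of size $N$ has {\em level} $j$ if $2^{j-1}<\lg N\le2^j$, and
let $t_j$ be the number of {\sc $k$Step}s made in calls of level $j\ge 1$.
Consider the topmost calls with $\lg N\le2^j$. They work on disjoint sets,
and each starts with a poset $Q$ such that $\lg e(Q)\le N\lg N\le2^jN$. Every
step counted by $t_j$ is made in one of them or in a descendant. Hence
(\ref{eq:drop}) gives $t_j\le2^{j+1}n$. Summing the left side of
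(\ref{eq:drop}) over all steps, we get
\[
\lg k!\sum_{j\ge1}t_j
\ \le\ \lg e(P)+c\sum_{j\ge1}2^{j+1}n\cdot2^{-3(j-1)/2}
\ \le\ \lg e(P)+14cn .
\]
Adding the three costs proves our main result.

\begin{theorem}\label{thm:fixed}
For every $k\ge2$ there is a constant $C_k$ such that the complexity of
{\sc $(1,k)$Sort} on any poset $P$ with $n$ elements is at most
\[
\frac{\lg e(P)}{\lg k!}+C_k\,n .
\]
In particular, $S_k(n)=\lg n!/\lg k!+O(n)$ for every fixed $k$.
\end{theorem}

The first term is a lower bound for every $P$, for the same reason as
(\ref{eq:itlb}).

\subsection{Proof of Lemma~\ref{lem:step}}\label{sec:lemma1}

Let $X=(X_a)_{a\in P}$ be a uniformly random point of the {\em order
polytope}
\[
{\cal O}(P)=\{x\in[0,1]^P:\ x_a\le x_b\text{ whenever }a<b\text{ in }P\}.
\]
We think of $X_a$ as the position of $a$, and use three standard facts.

\begin{enumerate}
\item[(F1)] Up to a null set, ${\cal O}(P)$ is the disjoint union of $e(P)$
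congruent simplices, one for each linear extension~\cite{Sta86}. Thus the
order of the coordinates of $X$ is a uniformly random linear extension. Also,
the sorted list of the coordinates is distributed as the sorted list of $N$
independent uniform numbers in $[0,1]$.

\item[(F2)] Each $X_a$ has a density that is continuous and log-concave on
$[0,1]$. This is the Brunn--Minkowski theorem for the slices of the convex
body ${\cal O}(P)$; see~\cite{Pre73}.

\item[(F3)] If $f$ and $g$ are continuous and nondecreasing in every
coordinate, then $\cov(f(X),g(X))\ge0$. Indeed, the points of ${\cal O}(P)$
on the grid $\{0,1/M,\ldots,1\}^P$ form a distributive lattice under
coordinatewise minimum and maximum. The FKG inequality~\cite{FKG71} gives the
statement for the uniform distribution on this lattice, and we let
$M\to\infty$.
\end{enumerate}

By (F1), $\sum_aX_a$ has variance $N/12$, whatever $P$ is. Together with
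(F3), this gives
\begin{equation}\label{eq:budget}
\sum_{a,b\in P}\cov(X_a,X_b)=\frac N{12},
\qquad\text{and every term is nonnegative.}
\end{equation}
So most pairs in any large set of elements have a very small covariance. To
use this we need many elements whose positions are spread out. A large
antichain supplies them. (The conditional ranges $W_a$ in the next proof also
play a central role in~\cite{AK25}.)

\begin{lemma}\label{lem:density}
Let $A$ be an antichain of $P$, and let $h_a$ be the maximum of the density
of $X_a$. Then $\sum_{a\in A}h_a\le N$.
\end{lemma}

\begin{proof}
For $a\in A$ and $x\in{\cal O}(P)$, let
\[
L_a(x)=\max(\{0\}\cup\{x_b:b<a\}),\qquad
R_a(x)=\min(\{1\}\cup\{x_b:b>a\}).
\]
Put $W_a=R_a(X)-L_a(X)$, which is positive almost surely. Since $A$ is an
antichain, these quantities depend only on the coordinates outside $A$. Given
those coordinates, the $X_a$ with $a\in A$ are independent, and $X_a$ is
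uniform on $[L_a(X),R_a(X)]$. In particular $h_a\le\expe[1/W_a]$.

Let $U=\{b:\ b\ge a\text{ for some }a\in A\}$. Its indicator vector
$\mathbf 1_U$ lies in ${\cal O}(P)$. For $0<\delta<1$, the map
$x\mapsto y=(1-\delta)x+\delta\mathbf 1_U$ therefore sends ${\cal O}(P)$ into
itself, and it multiplies volumes by $(1-\delta)^N$. If $a\in A$ and $b<a$,
then $b\notin U$, because $A$ is an antichain. Hence
$L_a(y)=(1-\delta)L_a(x)$ and $y_a\ge L_a(y)+\delta$ for all $a\in A$. It
follows that
\[
\expe\prod_{a\in A}\max\left\{0,1-\frac{\delta}{W_a}\right\}
=\prob\left[X_a\ge L_a(X)+\delta\text{ for all }a\in A\right]
\ge(1-\delta)^N\ge1-N\delta .
\]
Let $\Pi_\delta$ denote the product on the left. The nonnegative random
variable $(1-\Pi_\delta)/\delta$ has expectation at most $N$, and it tends to
$\sum_{a\in A}1/W_a$ as $\delta\to0$. Fatou's lemma gives
$\sum_{a\in A}\expe[1/W_a]\le N$.
\end{proof}

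Next we want many of these elements to have almost the same distribution.
This follows from the pigeonhole principle and the next lemma. Covering
bounds with the exponent $\eps^{-1/2}$ are well known for convex
functions~\cite{Bro76}. Appendix~\ref{app:classes} proves the form that we
need.

\begin{lemma}\label{lem:classes}
Let $D\ge1$ and $0<\eps\le1/2$. The continuous log-concave densities on
$[0,1]$ that are bounded by $D$ can be divided into
\[
D\cdot\exp\left(O\left(\eps^{-1/2}\ln^2(1/\eps)\right)\right)
\]
classes so that any two distribution functions from one class differ by at
most $4\eps$ everywhere. The implied constant is absolute.
\end{lemma}

The last tool is an inequality of Newman~\cite{New80}, whose short proof we
include. A function is {\em $q$-Lipschitz} if changing one coordinate by $t$
changes its value by at most $q|t|$.

\begin{lemma}\label{lem:newman}
Let $f=f(X_a)$ and $g=g((X_b)_{b\in J})$ be $q$-Lipschitz. Then
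$|\cov(f,g)|\le q^2\sum_{b\in J}\cov(X_a,X_b)$.
\end{lemma}

\begin{proof}
Put $u=qX_a$ and $v=q\sum_{b\in J}X_b$. The functions $u\pm f$ and $v\pm g$
are nondecreasing, so (F3) gives
\[
0\le\cov(u+f,v-g)+\cov(u-f,v+g)=2\cov(u,v)-2\cov(f,g).
\]
The same holds with $-f$ in place of $f$.
\end{proof}

Now we choose the $k$ elements. Let $\eps=\eps(N)$ and $D=2N^{0.1}$, and let
$A$ be an antichain with $|A|\ge N^{0.9}$. By Lemma~\ref{lem:density}, at
least half of the elements $a\in A$ have $h_a\le D$. Since
$\eps^{-1/2}=(\lg N)^{3/4}$, Lemma~\ref{lem:classes} divides them into at
most $N^{0.1+o(1)}$ classes. Some class $B$ thus has at least $N^{0.8-o(1)}$
elements. By (\ref{eq:budget}), the average covariance of two distinct
elements of $B$ is at most $N/(12|B|(|B|-1))$. Averaging over the $k$-subsets
of $B$, we find $k$ elements whose positions $Y_1,\ldots,Y_k$ satisfy
\begin{equation}\label{eq:smallcov}
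\sum_{i<j}\cov(Y_i,Y_j)\le N^{-0.6+o(1)} .
\end{equation}
Here and below the $o(1)$ terms do not depend on $P$. The numbering of the
$k$ elements is arbitrary, so it is enough to bound $\prob[Y_1<\cdots<Y_k]$.

We first smooth this event. Let $q=\ceil{D/\eps}=N^{0.1+o(1)}$, and let
$\varphi_j(t)=\max\{0,1-|qt-j|\}$ for $j=0,\ldots,q$. These functions are
$q$-Lipschitz and their sum is $1$ on $[0,1]$. Define
\[
\Psi(y_1,\ldots,y_k)=\sum\varphi_{j_1}(y_1)\cdots\varphi_{j_k}(y_k),
\]
where the sum is over all $(j_1,\ldots,j_k)$ with $j_i\le j_{i+1}+1$ for all
$i<k$. Then $0\le\Psi\le1$. Since $\varphi_j(t)>0$ only if $|qt-j|<1$, we
have
\begin{equation}\label{eq:sandwich}
\begin{array}{l}
y_1<\cdots<y_k\ \Longrightarrow\ \Psi(y)=1,\\[2pt]
\Psi(y)>0\ \Longrightarrow\ y_i<y_{i+1}+3/q\ \text{ for all }i<k .
\end{array}
\end{equation}

Let $Z_1,\ldots,Z_k$ be independent of each other and of $X$, with $Z_i$
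distributed as $Y_i$. In $\Psi(Y_1,\ldots,Y_k)$ we replace $Y_i$ by $Z_i$ for
$i=1,\ldots,k$ in turn. For the $i$-th replacement, write
$\Psi=\sum_{j=0}^q\varphi_j(y_i)\,g_j$, where $g_j$ is $\Psi$ with $y_i$ set
to $j/q$. In each of its coordinates, $g_j$ interpolates linearly between
values in $[0,1]$ at spacing $1/q$, so it is $q$-Lipschitz. Conditioned on
$Z_1,\ldots,Z_{i-1}$, the expectations before and after the replacement
differ by $\sum_j\cov(\varphi_j(Y_i),g_j)$, where $g_j$ is now a function of
$Y_{i+1},\ldots,Y_k$. By Lemma~\ref{lem:newman} and (\ref{eq:smallcov}),
\begin{equation}\label{eq:hybrid}
|\expe\Psi(Y)-\expe\Psi(Z)|
\le(q+1)q^2\sum_{i<j}\cov(Y_i,Y_j)\le N^{-0.3+o(1)}\le\eps
\end{equation}
for all sufficiently large $N$.

The $Z_i$ are independent with densities at most $D$. Each event
$Z_{i+1}\le Z_i<Z_{i+1}+3/q$ therefore has probability at most
$3D/q\le3\eps$. By (\ref{eq:sandwich}) and (\ref{eq:hybrid}),
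\[
\prob[Y_1<\cdots<Y_k]\le\expe\Psi(Z)+\eps
\le\prob[Z_1<\cdots<Z_k]+3k\eps+\eps .
\]

Finally, we change the distributions of $Z_2,\ldots,Z_k$ to that of $Z_1$,
one at a time. Given the other variables, the event $Z_1<\cdots<Z_k$ says
that $Z_i$ lies in a certain interval, possibly empty. All $k$ distributions
belong to one class, so each change alters the probability by at most
$8\eps$. At the end the variables are independent and have the same
continuous distribution, and the probability is $1/k!$. Altogether,
\[
\prob[Y_1<\cdots<Y_k]\le\frac1{k!}+8k\eps+3k\eps+\eps
\le\frac1{k!}+12k\eps .
\]
By (F1), this proves Lemma~\ref{lem:step}. \qed

\subsection{Proof of Lemma~\ref{lem:split}}\label{sec:lemma2}

Steps~1 and~3 of {\sc Split} each make at most $w$ binary insertions into
sequences of at most $N$ elements. One insertion takes at most
$\ceil{\lg(N+1)}\le2\lg N$ comparisons, so the total is at most $4w\lg N$.

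By the choice of $m$, the chains with centers $\le m$ contain at least $N/2$
elements, and so do the chains with centers $\ge m$. At least half of each
chain is $\le$ its center, and at least half is $\ge$ its center. Hence at
least $N/4$ elements are $\le m$ and at least $N/4$ are $\ge m$. This gives
the bound on the sizes.

Take any linear extension of $P^-$, then $m$, then any linear extension of
$P^+$. The result respects the relations of $P$ inside $P^-$ and inside
$P^+$. On all other pairs it agrees with the true order, which extends $P$.
So it is a linear extension of $P$, and $e(P^-)\,e(P^+)\le e(P)$. \qed

\section{Improvement for Large $k$}\label{sec:large}

The constant $C_k$ from Section~\ref{sec:main} grows quickly, so
Theorem~\ref{thm:fixed} says little when $k$ grows with $n$. In that case,
however, $\lg k!=(1+o(1))k\lg k$, and exact balance no longer matters. It is
enough to merge $k^{1-o(1)}$ sequences at a rate of $(1-o(1))k$ elements per
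application. We do this by adapting the forecasting technique of external
merging~\cite[Section 5.4.6]{Knu98}. Let
\[
s=\ceil{\lg k},\qquad r=\floor{k/s^2},
\]
and assume that $k$ is so large that $s\ge4$ and $r\ge2$.

\begin{algorithm}[ht]
\caption{{\sc BlockMerge}($T_1,\ldots,T_r$)}
{\bf Input:} Sorted sequences $T_1,\ldots,T_r$, possibly empty, of total
length $m$.\\
{\bf Output:} Their elements in sorted order.\\
Step 1. If $m\le k$, apply the $k$-sorter once and return.\\
Step 2. Cut each $T_i$ into consecutive blocks of $s$ elements, the last
possibly shorter. The first element of a block is its {\em leader}. Merge the
$r$ sequences of leaders by {\sc BlockMerge}. Create an empty buffer.\\
Step 3. Move blocks into the buffer in increasing order of their leaders,
until no block is left or the next one would bring the buffer above $k-1$
elements.\\
Step 4. If no block is left, sort the buffer, output it and return. Otherwise
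sort the buffer together with the leader $\ell$ of the next block, move the
buffer elements smaller than $\ell$ to the output, and go to Step~3.
\end{algorithm}

In Step~4, all elements not yet loaded are at least $\ell$, so the output is
correct. All loaded leaders are smaller than $\ell$. Hence only the last
loaded block of each $T_i$ can contain elements larger than $\ell$, and at
most $rs$ elements stay in the buffer. Every execution of Step~3 except the
last fills the buffer to at least $k-s$ elements. It therefore loads at least
$k-(r+1)s\ge(1-2/s)k$ new ones. So Step~4 is executed at most
$m/((1-2/s)k)+1$ times.

For $m>k$ there are at most $m/s+r\le2m/s\le m/2$ leaders. Summing over the
recursion, the complexity of {\sc BlockMerge} for $m>k$ is at most
\begin{equation}\label{eq:merge}
\frac{m}{(1-2/s)^2\,k}+\lg\frac mk+2 .
\end{equation}

To sort $n$ elements, we form $\ceil{n/k}$ sorted sequences, all of length
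$k$ except possibly the last. We then make $\ceil{\lg(n/k)/\lg r}$ passes,
each of which merges the current sequences in consecutive groups of $r$.
Suppose that $k\to\infty$ and $n/k\to\infty$. In a pass, every group except
the last has $m/k\ge r\to\infty$, so (\ref{eq:merge}) is $(1+o(1))m/k$ for
it. For the last group, the additive terms are at most $\lg(n/k)+2=o(n/k)$.
Thus each pass costs at most $(1+o(1))n/k$, uniformly over the passes, and we
obtain the following.

\begin{theorem}\label{thm:large}
If $k\to\infty$ and $n/k\to\infty$, then
\[
S_k(n)\le(1+o(1))\,\frac nk\left(1+\ceil{\frac{\lg(n/k)}{\lg r}}\right),
\qquad\text{where }r=\floor{k/\ceil{\lg k}^2}.
\]
\end{theorem}

\section{Combination of the Two Algorithms}

Suppose first that $k=k(n)=n^{o(1)}$. Every infinite set of values of $n$ has
an infinite subset on which $k$ is constant or tends to infinity. If $k$ is
constant, Theorem~\ref{thm:fixed} matches (\ref{eq:itlb}) up to a factor
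$1+o(1)$. If $k\to\infty$, then $\lg r=(1-o(1))\lg k$ and
$\lg n/\lg k\to\infty$, so Theorem~\ref{thm:large} gives
\[
S_k(n)\le(1+o(1))\frac{n\lg n}{k\lg k}=(1+o(1))\frac{\lg n!}{\lg k!}.
\]
Hence the ratio of the two sides of (\ref{eq:itlb}) tends to $1$ along the
whole sequence.

Suppose next that $k=n^{\alpha+o(1)}$, where $0<\alpha<1$ and $1/\alpha$ is
not an integer. Put $j=\ceil{1/\alpha}$. Since
$\lg(n/k)/\lg r\to1/\alpha-1$, Theorem~\ref{thm:large} gives
$S_k(n)\le(1+o(1))jn/k$.

This exceeds (\ref{eq:itlb}) by a constant factor, but a $k$-ary version of
the standard interval-halving adversary shows that it is optimal. The
adversary keeps an open interval for each element, initially $(0,1)$.
Whenever an element is given to the $k$-sorter, its interval is cut into $k$
equal open parts and replaced by one of them. The participants of an
application are treated in order of nondecreasing interval length. When the
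turn of $a$ comes, the new interval of each earlier participant meets at most
one of the $k$ parts available to $a$. There are at most $k-1$ earlier
participants, so $a$ can take a part that meets none of their intervals. The
new intervals are then pairwise disjoint, and the adversary answers with
their order.

Any choice of distinct values from the current intervals is consistent with
all answers. So the algorithm cannot stop before all $n$ intervals are
pairwise disjoint. An element that took part in fewer than $j$ applications
has an interval of length at least $k^{-(j-1)}$. As $\alpha(j-1)<1$, there
are at most $k^{j-1}=o(n)$ such elements at the end. Each application has at
most $k$ participants, and thus $S_k(n)\ge(1-o(1))jn/k$. We have proved the
following.

\begin{theorem}\label{thm:all}
Let $n\to\infty$ and $k=k(n)\ge2$.
\begin{enumerate}
\item[(a)] If $k=n^{o(1)}$, then $S_k(n)=(1+o(1))\lg n!/\lg k!$.
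\item[(b)] If $k=n^{\alpha+o(1)}$, where $0<\alpha<1$ and $1/\alpha$ is not
an integer, then $S_k(n)=(1+o(1))\ceil{1/\alpha}\,n/k$.
\end{enumerate}
\end{theorem}

\section{Final Remarks}

For fixed $k\ge3$, the remaining question is the linear term. Our constant
$C_k$ is large, and we do not know whether $O(n)$ can be replaced by $o(n)$,
as it can for $k=2$~\cite{Ser20}. Theorem~\ref{thm:all}(b) also leaves out
the transitions at which $1/\alpha$ is an integer. Finally, we have counted
only applications of the $k$-sorter, and {\sc $k$Step} as stated counts
linear extensions. It would be interesting to reach the bound of
Theorem~\ref{thm:fixed} for unsorted input in $O(n\log n)$ total time.

\appendix
\section*{Appendix}

\section{Proof of Lemma~\ref{lem:classes}}\label{app:classes}

Let $f$ be one of the densities, extended by $0$ outside $[0,1]$, and let $F$
be its distribution function. Let $f$ attain its maximum $h$ at $\mu$, so
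that $1\le h\le D$. We assign to $f$ a short {\em signature} that determines
$F$ up to $4\eps$.

First we bound the tails. Suppose that $f(\mu+z/h)=h\exp(-\lambda)$ with
$0\le\lambda<\infty$. By log-concavity,
$f(\mu+\theta z/h)\ge h\exp(-\theta\lambda)$ for $0\le\theta\le1$. Hence
\[
1\ge|z|\int_0^1\exp(-\theta\lambda)\,d\theta\ge\frac{|z|}{1+\lambda}.
\]
Thus $f(\mu+z/h)\le h\exp(1-|z|)$ for all $z$. With $T=1+\ln(2/\eps)$, the
mass outside $I=[\mu-T/h,\mu+T/h]$ is at most $2\exp(1-T)=\eps$.

Let $\gamma$ be the power of $1/2$ with $\eps/2<\gamma h\le\eps$. Divide
$[0,1]$ into cells of length $\gamma$, and let $p_i\le\eps$ be the mass of
the $i$-th cell. Each set $\{f>y\}$ with $0<y<h$ is an interval, and it
differs from its translate by $\gamma$ in measure at most $2\gamma$.
Integrating over $y$, we get
\begin{equation}\label{eq:variation}
\sum_i|p_{i+1}-p_i|\le\int|f(t+\gamma)-f(t)|\,dt\le2\gamma h\le2\eps .
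\end{equation}

The cells that meet $I$ form a run of $O(T/\eps)$ consecutive cells. Cut this
run greedily, from left to right, into maximal segments such that each
segment has at most $\eps^{-1/2}$ cells and the masses of its cells differ by
at most $\eps^{3/2}$. The first condition ends $O(T\eps^{-1/2})$ segments. A
segment ended by the second condition, taken together with the next cell,
contributes more than $\eps^{3/2}$ to the left side of (\ref{eq:variation}).
These contributions involve disjoint terms, so there are at most
$2\eps^{-1/2}$ such segments. In total there are $O(T\eps^{-1/2})$ segments.

The signature of $f$ consists of $\gamma$, the first cell of the run, the
numbers of cells in the segments, and the values of $\floor{F/\eps}$ at all
endpoints of segments. Since $1/\gamma<2D/\eps$, there are at most $4D/\eps$
choices for $\gamma$ and the first cell together. Each other entry has at
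most $2/\eps$ possible values. The number of signatures is therefore at most
\[
\frac{4D}{\eps}\left(\frac2\eps\right)^{O(T\eps^{-1/2})}
=D\cdot\exp\left(O\left(\eps^{-1/2}\ln^2(1/\eps)\right)\right).
\]

Let $F$ and $G$ have the same signature. At the endpoints of segments they
differ by at most $\eps$. At a cell boundary inside a segment, each of them
is within $\eps^{-1/2}\cdot\eps^{3/2}=\eps$ of its own linear interpolation
between the endpoints of that segment. So they differ by at most $3\eps$ at
all cell boundaries of the run. Each grows by at most $\eps$ within a cell,
so they differ by at most $4\eps$ throughout the run. To the left of the run
both lie in $[0,\eps]$, and to the right both lie in $[1-\eps,1]$. Hence
$|F-G|\le4\eps$ everywhere. \qed

\end{document}
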